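\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\Per}{Per}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Card}{Card}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{On the sets of periods of the maps of a given graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the collection of the sets of periods of all continuous maps from
a finite graph $G$ into itself, with no assumption on the homotopy class or on
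the branching points. We show that it is a finite union of families of a simple
form. A set in such a family is made of a fixed finite set, of arithmetic
progressions, of multiples of Sharkovsky tails and of multiples of sets of
periods of degree $1$ circle maps. The first terms of the progressions and the
multipliers of the tails are affine functions of free integer parameters. The
description is exact: it has no undetermined finite set, and every value of the
parameters is realized by a map of $G$ itself.
\end{abstract}
\maketitle

\section{Introduction}

Given a finite graph $G$, one would like to know the collection $\mathcal P(G)$
of the sets of periods of the continuous maps $G\to G$. An answer in the spirit
of Sharkovsky's Theorem has two halves: a list of possible sets and, for each
set in the list, a map of $G$ realizing it. Such answers are known for the
interval and the circle (see \cite{ALM,BGMY,Mis}) and for stars \cite{Bald}.
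For maps fixing the branching points, they are also known for trees \cite{BL},
for the graph $\sigma$ \cite{LL} and for the figure eight \cite{LPR}.

For larger classes, the known descriptions leave a finite set undetermined. By
\cite{AJM}, the set of periods of a tree map is a union of tails of Baldwin
orderings and of a finite set of controlled size, and the converse provides a
map on \emph{some} tree. By \cite{Blokh}, the set of periods of a graph map
differs by a finite set from a finite union of sets $k\N$ and
$\{k2^i:i\ge0\}$. Note that the whole ordering of the odd numbers in
Sharkovsky's Theorem is hidden in such a finite set. Alsed\`a and Ruette
\cite{AR} studied degree $1$ maps of $\sigma$ without fixing the branching
point. They conjectured a description with finitely many parameters, proved
parts of it, and exhibited orbits that behave like orbits of much more
complicated trees. Their examples make it unclear whether an exact description
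with finitely many parameters exists for a general graph.

We shall prove that it exists for every graph. The periods that govern the
different residue classes are not independent, and the content of the result is
that the relations between them are linear. The proof goes in three directions.

The first one concerns invariant subgraphs with no periodic point of small
period. They contribute the sets of periods of circle maps, and nothing else.

The second one deals with the branching points. We shall move their images so
that their orbits become finite, of cardinality bounded in terms of $G$, while
keeping track of every period.

The third one is the study of the maps so obtained. The shortest periodic
orbits in the various residue classes travel together along boundedly many
``roads''. We shall make the combinatorics periodic along each road. The
lengths of the roads then become free parameters.

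The finiteness of the list comes from a compactness argument. We do not compute
the list for any particular graph, and we give no bound for its length. In
particular, we do not decide the precise form conjectured in \cite{AR} for
$\sigma$.

Loops of coverings and ``connect-the-dots'' maps are classical \cite{ALM}. Our
cycles of arms are a variant of the positive coverings of \cite{AR08}, and the
exchange arguments of Section~\ref{sec:models} are in the spirit of Aubry's
crossing lemma.

\section{Definitions and statements of the main results}

\subsection{Linear families}
A \emph{graph} $G$ is a compact connected one-dimensional complex; $V$ denotes
its set of vertices. A \emph{germ} at a point is a direction at this point. We
write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The set of least periods of
$f$ is $\Per(f)$. For $s\in\N\cup\{2^\infty\}$, $\Sh(s)$ is the set of integers
less than or equal to $s$ in the Sharkovsky ordering.

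Let $\mathcal C$ be the collection of the sets of periods of degree $1$ circle
maps. By \cite{Mis}, its members are obtained as follows. Take reals $c\le d$
and the set $M(c,d)=\{n: c<k/n<d\text{ for some }k\in\Z\}$, and add an
arbitrary set $q\Sh(s)$ for each of $c,d$ that is a reduced fraction $p/q$.

\begin{definition}
Fix a finite set $A\subset\N$, integers $L,l_i\in\N$ and affine functions
$\ell_i,k_i\colon\N_0^d\to\N$, all in finite number. The corresponding
\emph{linear family} consists of the sets
\[
A\cup\bigcup_i\bigl(\ell_i(\n)+L\N_0\bigr)\cup\bigcup_i k_i(\n)\Sh(s_i)
\cup\bigcup_i l_iR_i ,
\]
where $\n\in\N_0^d$, $s_i\in\N\cup\{2^\infty\}$ and $R_i\in\mathcal C$ are
arbitrary. The sets $l_iR_i$ are the \emph{circle terms}.
\end{definition}

For instance, the tails of Baldwin's ordering $\le_3$ starting at $3n+4$ form
the linear family $\{1\}\cup3\N\cup(3n+4+3\N_0)\cup(6n+11+3\N_0)$.

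\subsection{Markov maps and models}
A map $g$ is \emph{Markov} for a finite invariant set $Q\supset V$ if each
\emph{gap} (component of $G\setminus Q$) is mapped to a point, or along a
locally injective path at constant speed. The Markov graph has one arrow
$J\to J'$ for each passage of $g|_J$ through $J'$. A \emph{germ loop} is a loop
that describes a periodic germ at a point of $Q$. We make one exception to the
constant speed. On a cycle of gaps mapped homeomorphically onto one another, we
ask that the return map has no interior periodic point if it is increasing, and
only one otherwise. Then the periodic orbits outside $Q$ correspond to the
primitive loops that are not germ loops.

\begin{definition}
A \emph{model} of size $N$ is a Markov map $g$ together with an invariant set
$Z$ of cardinality $N$, $V\subset Z\subset Q$, and with some marked objects of
the following two kinds. Here \emph{edges} are the components of
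$G\setminus Z$.
\begin{itemize}
\item A \emph{hole} of length $l$ is a cycle of disjoint connected unions of
closed edges $K_0,\dots,K_{l-1}$. Each $K_i$ has a circuit in its interior, and
$g(K_{i-1})$ is a point of this circuit. Distinct holes are disjoint.
\item A \emph{virtual orbit} is a periodic orbit $a_0,\dots,a_{t-1}$ in $Z$,
outside the holes, with an edge $I_s$ starting at each $a_s$. An initial
segment of $I_s$ is mapped increasingly onto $I_{s+1}$, and $g$ is constant on
the other edges at $a_0$. The edges $I_s$ of all virtual orbits are distinct
and are not loops.
\end{itemize}
\end{definition}

The periodic orbits that are neither virtual nor in a hole are called
\emph{real}, and $\Per^*(g)$ is the set of their periods. An \emph{extension}
of $g$ is a set
\[
S=\Per^*(g)\cup\bigcup_O|O|\Sh(s_O),
\]
where $O$ ranges over the real orbits not made only of branching points, $|O|$
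is the period, and the $s_O$ are arbitrary. We use the same words for a
continuous map with holes.

An integer $m\ge1$ is a \emph{transit time} from a virtual orbit $(a_s)$ to a
virtual orbit $(a'_s)$ if $a_0'\in g^m(\overline{I_0}\setminus\{a_0\})$. A
\emph{latent period} is a sum of transit times along a closed chain of virtual
orbits. An extension is \emph{admissible} if it contains all but finitely many
latent periods. Observe that $m+t$ is a transit time whenever $m$ is.

\subsection{Statement of main results}
The following theorem is the main result of the paper.

\begin{MainTheorem}\label{A}
For every graph $G$, the collection $\mathcal P(G)$ is a finite union of linear
families.
\end{MainTheorem}

It is deduced from the next two results. The first one removes the difficulty
caused by the orbits of the branching points.

\begin{MainTheorem}\label{B}
For every graph $G$ there exists $N$ such that, for every continuous map
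$f\colon G\to G$, $\Per(f)=S\cup\bigcup_il_iR_i$, where $R_i\in\mathcal C$ and
$S$ is an admissible extension of a model on $G$ of size at most $N$, with
holes of lengths $l_i$. Conversely, every set of this form, for a model of any
size, belongs to $\mathcal P(G)$.
\end{MainTheorem}

\begin{MainTheorem}\label{C}
Fix $G$, $N$ and the lengths of the holes. The admissible extensions of the
models of size at most $N$ are contained in finitely many linear families
without circle terms, all of whose members are admissible extensions of models
on $G$ with the same lengths of holes.
\end{MainTheorem}

Since $\sum l_i$ is at most the maximal number of disjoint circuits of $G$,
Theorem~\ref{A} follows at once from Theorems~\ref{B} and \ref{C}.

In Section~\ref{sec:cov} we develop the tools for finding periodic points and
prove the converse in Theorem~\ref{B}. Section~\ref{sec:circle} deals with
subgraphs without small periods. Theorems~\ref{B} and \ref{C} are proved in
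Sections~\ref{sec:vertices} and \ref{sec:models}.

\section{Coverings and periodic points}\label{sec:cov}

\subsection{Two classical lemmas}

\begin{lemma}\label{dots}
Let $g$ be Markov for $Q$, and let $f$ be homotopic to $g$ relative to $Q$. For
every path $J_0\to\dots\to J_n$ there is an open interval $J'\subset J_0$ such
that $f^i(J')\subset J_i$ and $f^n$ maps the ends of $J'$ onto those of $J_n$.
If the path is a loop and $f^n$ fixes an end of $J'$, it is a germ loop. Hence
a primitive loop that is not a germ loop gives a point of period $n$ in $J'$.
\end{lemma}

\begin{proof}
In the universal cover, the $f$-image of a gap contains its $g$-image. So each
arrow is realized for $f$ by an open subinterval, and these subintervals can be
chosen disjoint and in the same order as for $g$. Pull them back. A fixed end
of $J'$ has its orbit in $Q$, so every arrow is the first one at this orbit.
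\end{proof}

The same proof applies whenever the gaps are replaced by disjoint intervals
with the same covering relations.

\begin{lemma}\label{turb}
Let $h\colon[p,p']\to[p,p']$ be continuous with $h(p)=p$. Assume that $h(y)>y$
and that some point of $[y,h(y)]$ is eventually mapped to $p$. Then $h$ has
periodic orbits of all periods in $(p,p')$.
\end{lemma}

\begin{proof}
Let $z$ be the largest fixed point below $y$. Since $(z,p']$ is not invariant,
there is a first point $c>z$ with $h(c)=z$. Set $m=\max h([z,c])\ge h(y)$. As
$(z,m]$ is not invariant either, $m\ge c$. Thus $[z,c]$ carries a horseshoe.
\end{proof}

\subsection{Words and cycles}
A non-empty finite invariant set $Z$ is a \emph{frame} for $f$ if there is
$a\ge1$ such that every circuit disjoint from $Z$ is disjoint from $f^{-a}(Z)$
and has a null-homotopic image under $f^a$. The components of $G\setminus Z$
are the \emph{rooms}; an \emph{interval room} is one without vertices. We
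compactify a room $U$ into $\overline U$ by adding a separate endpoint, called
a \emph{root}, for each germ at $Z$.

A \emph{piece} is a component of $G\setminus f^{-1}(Z)$. It lies in a room $U$
and is mapped into a room $U'$. It defines a \emph{letter}
$h\colon\overline U\to\overline{U'}$, equal to $f$ on the piece and locally
constant outside. A \emph{word} $w$ is a composable sequence of letters, and
$h_w$ is their composition. The map $h_w$ sends roots to roots. A value
$h_w(x)$ is not a root exactly when the itinerary of $x$ through the pieces
begins with $w$, and then $h_w(x)=f^{|w|}(x)$. If $|w|\ge a$, then $h_w$ is
trivial on the fundamental group. A \emph{cell} is a component of
$G\setminus\bigcup_nf^{-n}(Z)$.

An \emph{arm} is a non-trivial locally injective path in some $\overline U$
starting at a root; its other end is its \emph{tip}. An arm $\gamma$
\emph{covers} an arm $\delta$ via $w$ if, in the universal cover,
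$h_w(\gamma)$ contains the lift of $\delta$ that starts at the image of the
root of $\gamma$. A \emph{chain} is a sequence of arms, each covering the next
via a letter, and a \emph{cycle} is a closed chain. The \emph{type} of an arm
is its root together with the oriented component of $G\setminus(V\cup Z)$ along
which it ends.

Fix an integer $C$ larger than $\Card V$, than the number of pairs of roots,
and than $2a$ times the number of types. Let $L$ be a multiple of $2\,C!$. A
closed word is \emph{special} if it is a power of a word of length at most $C$,
and \emph{generic} otherwise. Thus $w$ is generic when, for each $t\le C$, it
has two different letters at cyclic distance $t$. If $w$ is generic and $h_w$
fixes a root, then $h_w$ is constant near this root. Indeed, otherwise each
letter would be determined by the current root.

Let $w$ be a closed word visiting an interval room, and base it there. It is
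\emph{crossing} if the two roots have different images, \emph{swapping} if they
are exchanged, and \emph{folding} if they have the same image. A primitive
folding word $u$ is \emph{wild} if $h_u$ has interior periodic points of all
periods, so that $|u|\N\subset\Per(f)$. Otherwise it is \emph{tame}.

\begin{lemma}\label{tame}
Consider a cycle whose word is a power of a tame word $u$. Then its tips have
the itineraries prescribed by $u^\infty$ and lie in a single periodic cycle of
cells, of period $|u|$. Suppose that $u$ is generic, and let $K$ be the cell in
the interval room. Then $K$ is closed, and its end $y_0$ nearest to the fixed
root $p$ satisfies $h_u(y_0)=y_0$ and $y_0\notin h_u([p,y_0))$.
\end{lemma}

We call $y_0$ and its images the \emph{lower ends} of the cells. The images of
the germ at $y_0$ towards $p$ are the \emph{lower germs}.

\begin{proof}
Let the word be $u^j$, let $h=h_u$, and let $[p,x]$ be the arm in the interval
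room. Take $y\le x$ with $h^j(y)=x$. The hull of $y,h(y),\dots,h^j(y)$, unless
it is a point, is covered by the intervals $[h^i(y),h^{i+1}(y)]$ with
$h^i(y)<h^{i+1}(y)$. By Lemma~\ref{turb}, none of its points ever reaches a
root. So it lies in a cell $K$, and $h(K)\subset K$. Given any tip, let
$y'\le x$ be the first point sent to it in the universal cover. Then $[p,y']$
covers $[p,x]$, so we may take $y\le y'$, and $y'\in K$.

If $u$ is generic, the points that reach $p$ form an open set. It accumulates
at $y_0$ from below. By Lemma~\ref{turb} no $y<y_0$ has $h(y)\ge y_0$, and the
last claims follow.
\end{proof}

\begin{lemma}\label{short}
Let $w$ be the word of a cycle. Cut it into blocks of length at least $a$, and
assume that at most $c$ types can occur at the cuts. Then some cycle with word
$w$ and the same roots shares an arm with a cycle made of at most $c$ blocks.
\end{lemma}

\begin{proof}
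Pull back the last tip to a point of the first arm, and use the tightened
images of the arm ending at this point. Each arm $\gamma_{i+1}$ at a cut is
then an initial part of the tightened image of $\gamma_i$, and this image
depends only on the root and the tip of $\gamma_i$. If there are more than $c$
blocks, two arms $\gamma_i,\gamma_j$ have the same type, the tip of $\gamma_j$
being at least as far as that of $\gamma_i$. Then
$\gamma_j,\gamma_{i+1},\dots,\gamma_j$ is a shorter cycle. Repeat the argument
with this cycle, in which $\gamma_j$ is shortened to the tip of $\gamma_i$.
\end{proof}

\begin{lemma}\label{pump}
Let $w$ be a generic closed word visiting an interval room.
\begin{enumerate}
\item[(a)] If $w$ is crossing, then $|w|$ is the period of an orbit with
generic word.
\item[(b)] If $w$ is crossing, or is the word of a cycle, then every number in
$|w|+L\N$ is the period of an orbit with generic word.
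\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $h_w$ has an interior fixed point, since it either exchanges the
roots or is constant near both. This suffices if $w$ is primitive. Otherwise
$w=y^k$ with $k\ge2$, $y$ primitive and $|y|>C$. The image of the pair of roots
repeats along $y$. So, after a rotation, $y=y_1y_2$ with both factors
preserving this pair. They do not commute, and $y_1^ky_2^k$ is primitive by the
Lyndon--Sch\"utzenberger Theorem \cite{Lot}. Use this word instead of $w$.

(b) A closed word $u$ with $|u|\le C$ can be inserted any number of times in
$w$ without affecting the assumption. Use a repeated pair of roots in the first
case, and Lemma~\ref{short} in the second. Consider $wu^i$ with $i|u|\in L\N$.
It is generic by the Fine--Wilf Theorem \cite{Lot}. If it is crossing, use (a).
If not, its primitive root is wild. Indeed, otherwise the tip of the repeated
arm would have both itineraries $(wu^i)^\infty$ and $(u^iw)^\infty$, so that
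$w$ would commute with $u$ and be special.
\end{proof}

\subsection{Witnesses and realization}
Let $g$ be a model. The set $Z$ is a frame whose rooms are the edges. For each
residue $r$ modulo $L$, let $m_r$ be the least period in this class of an orbit
with generic word, if there is one. Choose such an orbit. If its cell has a
smaller period, replace it by an orbit of this smaller period in the same
cells. For each $k\le C$, choose also an orbit whose word is primitive of
length $k$, if there is one. The chosen orbits are the \emph{witnesses}. We
take at most one in each cycle of cells.

\begin{lemma}\label{wit}
Let $A$ be the set of periods of the real orbits in $Z$. Every extension of $g$
has the form
\begin{equation}\label{form}
S=A\cup\bigcup_r(m_r+L\N)\cup\bigcup_O|O|\Sh(s_O),
\end{equation}
where $O$ ranges over the witnesses and over the real orbits in $Z$ not made
only of branching points.
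\end{lemma}

\begin{proof}
Take each $s_O$ maximal with $|O|\Sh(s_O)\subset S$. The right side is
contained in $S$ by Lemma~\ref{pump}. It contains $\Per^*(g)$ by Sharkovsky's
Theorem, applied to the hulls of orbits in cells and of orbits of the maps
$h_u$, $|u|\le C$. Consider a further set $m\Sh(s)\subset S$. If
$m\in m_r+L\N$, then $m\N\subset\Per^*(g)$ by Lemma~\ref{pump}. Otherwise
$m=j|O|$ with $j\in\Sh(s_O)$, and $\Sh(j)\cup j\Sh(s)$ is a Sharkovsky tail.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{B}]
Let $S$ be admissible and written as in \eqref{form}. For each $O$ with
$s_O\ne1$, add to $Q$ the orbit $O$ and one new point on each germ at $O$, and
make $g$ constant between $O$ and these points. The only new primitive loops
that are not germ loops are the former germ loops at $O$. Their lengths are
$|O|$ or $2|O|$, because $O$ contains a non-branching point.

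Next we remove each virtual orbit. We may assume that it is repelling along the
edges $I_s$. In an $\eps$-neighbourhood of $a_0$, push the values of $g$
slightly along $I_1$. All points near the orbit now drift away along the $I_s$,
so the orbit disappears. A periodic orbit meeting the modified set has a latent
period, which tends to infinity as $\eps\to0$. So this period is in $S$ for
small $\eps$.

No other period is lost. Indeed, consider a strongly connected part of the
Markov graph that is not a single loop. The products of finitely many suitable
loops, each using all its arrows, give primitive loops of all possible large
lengths. The corresponding orbits, and finitely many others, avoid a fixed
neighbourhood of $a_0$.

For each $O$ as above, take a new constant gap at each point of $O$. Map the
middle thirds of these gaps cyclically onto one another, with a return map
whose set of periods is $\Sh(s_O)$, and extend affinely to the other thirds.
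This adds $|O|\Sh(s_O)$. Finally, in a hole, map the circuits cyclically with
any prescribed degree $1$ return map. Extend to $K_i$ with values in the next
circuit, keeping the values on the boundary. This replaces the orbit in the
hole by any set $lR$ with $R\in\mathcal C$.
\end{proof}

\section{Subgraphs without small periods}\label{sec:circle}

\subsection{Sequences of maps}
From now on we argue with sequences of maps of $G$, along a fixed non-principal
ultrafilter. Sequences of integers, points, sets or maps are treated as single
objects, and ordinary statements remain valid for them. An integer is
\emph{bounded} if it is constant along the ultrafilter, and \emph{huge}
otherwise. An ordinary property that holds for all huge integers holds for all
large bounded integers. Sets defined with the word ``bounded'' are not
sequences of sets, and are used only as auxiliary objects. The first of them is
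\[
\Pi=\{x: f^i(x)=f^j(x)\text{ for some bounded }i<j\}.
\]
Let $\Lambda$ be the union of the closed edges of $G$ that are disjoint from
$\Pi$.

\subsection{Invariant circuits}

\begin{lemma}\label{index}
Let $\varphi$ be an injective endomorphism of a free group of rank between $1$
and $r$, other than $x\mapsto\pm x$ on $\Z$. For some $n\le n(r)$, every graph
map inducing $\varphi^n$ has a fixed point class of negative index.
\end{lemma}

\begin{proof}
The indices of the essential classes depend only on $\varphi^n$ \cite{Jiang}.
In rank $1$ the Lefschetz number of $\varphi^2$ is negative. For an
automorphism in rank at least $2$, choose $n$ by Dirichlet's principle so that
the $n$-th powers of all eigenvalues in homology have arguments less than
$\pi/4$ in modulus. The product of their moduli is $1$, so the trace exceeds
$1$ and the Lefschetz number is negative.

Otherwise we use \cite{Mut}: an injective non-surjective endomorphism is
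induced by a graph map with an invariant proper subgraph, whose collapse in the
universal cover yields an expanding immersion of a minimal tree with trivial
edge stabilizers. This tree has at most $3r$ orbits of natural edges. So, for
some $n\le n(r)$, the $n$-th image of some edge contains in its interior a
translate of this edge with the same orientation. This gives a fixed point of
index $-1$. It is alone in its class, because an expanding immersion of a tree
has at most one fixed point.
\end{proof}

In this section $r$ is the rank of $\pi_1(G)$, and $T$ is the universal cover.
Assume that no bounded power of $f$ kills all circuits of $\Lambda$. The image
of a loop of $\Lambda$ is homotopic to a loop of $\Lambda$. So a bounded power
of $f$ induces a non-nilpotent endomorphism $\varphi$ on the group $\Gamma$ of
some component of $\Lambda$, and $\varphi$ is injective on
$\Gamma'=\varphi^r(\Gamma)$. Lift any bounded power of this map to the cover
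associated with $\Gamma'$, and retract onto the core. Since $\Lambda$ misses
$\Pi$, the resulting map is constant near each of its fixed points, which
therefore have index $1$. By Lemma~\ref{index}, $\Gamma'$ is cyclic and is
fixed by $\varphi^2$.

We identify the axis of $\Gamma'$ with $\R$, write $x+1$ for the action of its
generator, and let $\pi\colon T\to\R$ be the retraction. A bounded power of $f$
has a lift $F$ with $F(x+1)=F(x)+1$. Moreover:
\begin{equation}\label{merge}
\parbox{0.86\textwidth}{in a connected set that contains $\R$ and whose
projection misses $\Pi$, two points with the same projection have
$F^r$-images that differ by an integer.}
\end{equation}

For a map of $T$, draw at each non-fixed point an arrow towards its image. If
there is no fixed point in $[x,y]$, at least one of the arrows at $x$ and $y$
points to the other point.

\begin{lemma}\label{stab}
Let $A_0\supset\R$ be connected and invariant under translation, with
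projection disjoint from $\Pi$. Set $A_n=A_0\cup F(A_{n-1})$. Then
$A_n=A_{n-1}$ for some bounded $n$.
\end{lemma}

\begin{proof}
We start with a remark. Let $y$ and $y'=F^n(y)$, $n\ge r$, lie outside $\R$.
Suppose that the arcs from $\R$ to them end along the same oriented edge of
$G$, with $y'$ at least as far along it as $y$. By \eqref{merge}, some $F^n-k$
maps a point of $(\pi(y'),y']$ to $y'$. Then $F^n-k$ has a fixed point in
$\R\cup[\pi(y'),y']$. Indeed, otherwise all arrows on $\R$ would point to
$\pi(y')$, against the invariance under translation.

A point $y_n\in A_n\setminus A_{n-1}$ has a backward orbit
$y_i\in A_i\setminus A_{i-1}$. If $n$ is large and bounded, there are
$i<i+r\le j\le n-r$ such that $y_i$ and $y_j$ are reached along the same
oriented edge. By the remark, $y_i$ is the farther one. So $A_i$ contains a
point with the same projection as $y_j$, and $y_{j+r}\in A_{i+r}$ by
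\eqref{merge}; a contradiction.
\end{proof}

\begin{proposition}\label{trap}
If no bounded power of $f$ kills all circuits of $\Lambda$, there is a cycle of
disjoint connected subgraphs $K_0,\dots,K_{l-1}$, disjoint from $\Pi$ and each
containing a circuit, with $f(K_i)\subset\Int K_{i+1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{stab}, $F^e(\R)$ is invariant for a bounded $e$. Take the
components of the union of the images of its projection. They have boundedly
many boundary points, none of which is in $\Pi$. So each boundary point
eventually enters the interior. Add small collars at the boundary points,
beginning with those that enter first.
\end{proof}

\subsection{The set of periods}

\begin{proposition}\label{circle}
If a map $f$ of a graph has no periodic point of bounded period, then
$\Per(f)\in\mathcal C$.
\end{proposition}

\begin{proof}
We may assume that $f$ has a least period $q$, which is huge. Since $f$ has no
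fixed point, its Lefschetz number is $0$. So the above discussion applies, with
$F$ a lift of $f$ itself. Set $X=F^e(\R)=F(X)$ and $F_v=F^n-k$ for $v=(n,k)$.
By \eqref{merge}, the periodic points of $f$ correspond to the periodic
(mod~$1$) points of $F$, with the same periods. If $F_v$ has no fixed point,
all its arrows point to the same end, which is $+\infty$ or $-\infty$. We then
call $F_v$ \emph{positive} or \emph{negative}. In the second case no $y$
belongs to $F_v((-\infty,y])$.

Every periodic (mod $1$) point $y$ is in $X$. Indeed, apply Lemma~\ref{stab}
to $A_0=\R\cup([\pi F(y),F(y)]+\Z)$. If $y\notin X$, some $F_v$ with bounded
$n$ has $y\in F_v((-\infty,y])\cap F_v([y,+\infty))$, so it has a fixed point.

\step{Step 1: a coordinate.}
Let $F^q(z)=z+p$. The group $\Z^2/\Z(q,p)$ acts simply transitively on the
lifted orbit of $z$. By the remark in Lemma~\ref{stab}, only boundedly many
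points of this orbit (mod $1$) lie outside $\R$. Each non-zero element of the
group is represented by an $F_v$ with $0\le n<q$, and so has a sign. Testing on
points that lie in $\R$ together with two given images, we see that this sign
orders the group. Hence the group is $\Z$. We index the orbit so that
$F(z_m)=z_{m+p}$, $z_m+1=z_{m+q}$, and the points lying in $\R$ increase with
$m$.

Let $\mu(y)$ be the largest $m$ with $z_m\in\R$ and $z_m\le\pi(y)$. Write
$\approx$ for a bounded difference. We claim that
\begin{equation}\label{dist}
\mu(F^n(y))\approx\mu(y)+np\qquad(y\in X,\ n\text{ bounded}).
\end{equation}
It is enough to take $y\in\R$. Let $z_m\in\R$ with $z_m\ge y$ and
$m\approx\mu(y)$. If the left side of \eqref{dist} were hugely larger,
$F^n((-\infty,z_m])$ would contain $z_{m+np+j}$ for a huge number of
$j\in(0,q)$. The elements $-j$ are represented with distinct times, so one of
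these times is less than $q-n$. This gives a negative $F_v$ with
$z_m\in F_v((-\infty,z_m])$, which is impossible. The other side is symmetric.

By \eqref{merge} and \eqref{dist}, the values of $\mu$ at the vertices of $X$
are at bounded distance from boundedly many classes modulo $q$. Call $x\in X$
\emph{good} if $\mu(x)$ is hugely far from these classes. Good points exist and
lie in $\R$. For a good $x$, set $X_x=\{y\in X:\pi(y)\le x\}$ and
$H_x=F^e((-\infty,x])$. Then $F^e(X_x)=H_x$. Indeed, if $y\in X_x\setminus\R$,
then $F^e(y)=F^e(y')$ with $y'\in\R$ and $\mu(y')\approx\mu(y)$, so $y'<x$.
Hence every negative $F_v$ leaves $H_x$ invariant.

Let $\Phi$ be the negative map representing $-1$, and let $m=\mu(x)$. The sets
$\Phi^j([z_{m-1},x])$, $j\ge0$, cover $(-\infty,x]$. As all our maps commute,
\begin{equation}\label{local}
F_v([z_{m-1},x])\subset X_x\quad\Longrightarrow\quad F_v(H_x)\subset H_x.
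\end{equation}
When $F_v(H_x)\subset H_x$, all rotation numbers are at most $k/n$.

\step{Step 2: interior rotation numbers.}
Let $c,d$ be the infimum and the supremum of the rotation numbers of the
periodic points. Let $k/n\in(c,d)$ be reduced. By \eqref{local} and its
symmetric version, for every good $x$ there are $y\le x\le y'$, within two
steps of the orbit $(z_m)$ from $x$, with $\pi F_v(y')<x<\pi F_v(y)$. Take an
interval $[\alpha,\beta]$ of good points, at least ten steps long, with
$\pi F_v(\alpha)<\alpha$. Let $h$ be $F_v$ followed by the retraction onto it.
The union of the $h$-iterates of the last three steps is an interval that has
no lower bound other than $\alpha$ and contains $\alpha$. So some point $x$ of
these three steps reaches $\alpha$. Lemma~\ref{turb}, with the point $y$
associated with $x$, gives orbits of $F_v$ of all periods. Thus
$M(c,d)\subset\Per(f)$.

\step{Step 3: every periodic orbit has a good point.}
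Otherwise, by \eqref{dist}, the orbit moves periodically among the above
classes. So it contains a periodic orbit of some $F_w$ with bounded time. All
bounded powers of $F_w$ have the same sign, say negative. Apply the proof of
Lemma~\ref{short} to the arcs $(-\infty,y]$ along this orbit. As the type of an
arc, take its last oriented edge in the graph together with the $F^r$-image of
the initial vertex of this edge. By \eqref{merge} and \eqref{dist} there are
boundedly many types. We get $y\in F_w^i((-\infty,y])$ with $i$ bounded; a
contradiction.

\step{Step 4: the endpoints.}
Let $d=k/n$ be reduced, and let $O$ be a periodic orbit of $F_v$. By Step~3 we
may assume that $O$ has a good point. Suppose that $\mu(O)$ has huge diameter.
Then there are good points $x<x'$, hugely far apart, and $i\ge1$ with
$F_v^i(H_x)\supset H_{x'}$. So neither $F_v$ nor $\Phi F_v^i$ is negative. The
fraction associated with $\Phi$ is at least $d$, and it differs from $d$
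because $\Phi\ne F_v$. Hence the fraction of $\Phi F_v^i$ exceeds $d$. As this
map is positive or has a fixed point, we contradict the definition of $d$.

Therefore $O$ lies in an interval without vertices, where Sharkovsky's Theorem
applies. So the periods with rotation number $d$ form a set $n\Sh(s)$ or the
empty set. In the second case $c<d$, and the cofinite set $M(c,d)$ does not
change if we replace $d$ by a slightly smaller irrational number. The same
holds at $c$. Hence $\Per(f)\in\mathcal C$.
\end{proof}

\section{Moving the branching points}\label{sec:vertices}

This section is devoted to Theorem~\ref{B}. It is enough to find a model of
bounded size for each sequence of maps $f$.

\subsection{Two preliminary modifications}
Each modification below brings one more vertex into $\Pi$, so only boundedly
many are needed.

In the situation of Proposition~\ref{trap}, choose subgraphs $K_i'$ with
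$f(K_{i-1})\subset\Int K_i'$ and $K_i'\subset\Int K_i$. Make $f$ constant on
$K_i'$, equal to a vertex of a circuit of $K'_{i+1}$, and interpolate on
$K_i\setminus K_i'$ with values in $K'_{i+1}$. This creates a hole. By
Proposition~\ref{circle}, the deleted orbits account for a term $lR$ with
$R\in\mathcal C$.

When this is no longer possible, every large enough bounded invariant subset of
$\Pi$ is a frame. We only use frames that contain $V\cap\Pi$ and the boundaries
of the holes, and that meet every edge meeting $\Pi$. Itineraries of vertices
are considered for bounded times only.

\begin{lemma}\label{three}
After further modifications, the former set $\Per^*$ is an extension of $f$, and
each vertex $v\notin\Pi$ satisfies one of the following for all large enough
frames:
\begin{enumerate}
\item[(a)] its itinerary is not periodic;
\item[(b)] its itinerary is $u^\infty$, with $u$ primitive, and all multiples
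of $|u|$ above some bounded number are in $\Per^*(f)$;
\item[(c)] its itinerary is $u^\infty$, and some $h_u$-periodic root $\omega$
is the root of no cycle whose word is a power of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the itinerary is periodic for all frames. Suppose first that its
period does not exceed a fixed bounded $t$. Let $c$ bound the number of types
in one room, and set $b=a\,c!$ and $b'=b\,c!$. For large frames the room $U$ of
$v$ contains no periodic point of period at most $b't$. A lift of $h_u^{b'}$
has a compact image and no interior fixed point, so all its arrows point to one
root $\omega$. A cycle with root $\omega$ would give, by Lemma~\ref{short} with
blocks $u^b$, an arm from $\omega$ covering itself via $u^{b'}$. This is
impossible, and (c) holds.

Suppose now that the periods increase with the frame. Then any boundedly many
points of the orbit of $v$ are separated by a frame, and the orbit returns
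periodically to each of their rooms. Take a frame for which the word $u$ visits
an interval room, and let $x_i=h_u^i(x_0)$ be the points of the orbit in this
room. If the periods for all larger frames are odd multiples of $|u|$, there
are $i$ and an odd $n$ with $x_i$ between $x_{i+1}$ and $x_{i+n}$. By
\cite{LMPY}, $h_u$ then has an odd period in $(1,n]$, and (b) holds.

Otherwise take four points $x_{2i}$. Each point between the two middle ones is
crossed in both directions by the orbit of $h_u^2$. If one such point reaches a
root, Lemma~\ref{turb} applies to $h_u^2$ and (b) holds. If not, the orbit of
$v$ lies in a cycle of cells $K_0,\dots,K_{k-1}$, with $k$ bounded and $K_0$ an
interval. The boundary points of these cells are mapped to boundary points, so
the vertices among them belong to the frame. For an interval map without period
$2$, $h(x)>x$ implies $h^n(x)>x$ for all $n$ \cite{Cop}. This fails for
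$f^{2k}$. So the periods inside the cells form a set $k\Sh(s)$ containing $4k$.

Choose an orbit $(z_i)$ of period $k$ inside the cells. Redefine $f$ on $K_i$
as the constant $z_{i+1}$, except on short collars at the boundary, which are
mapped injectively. On each side of $z_0$ the return map is now monotone, so
only the periods $k$ and possibly $2k$ remain. The old periods form an
extension, and $v\in\Pi$. As in Lemma~\ref{wit}, an extension of an extension
is an extension.
\end{proof}

We denote by $S$ the extension of $f$ that remains to be realized.

\subsection{Pseudo-orbits}
Fix a frame $Z_0$ as in Lemma~\ref{three}. Enlarge it to a frame $Z$ such that
each room of $Z$ containing vertices lies in a single piece of $Z_0$. The rooms
of the two frames contain the same sets of vertices. Let $C,L$ be constants for
$Z$, with $L$ a multiple of the lengths $|u|$ given by Lemma~\ref{three} for
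$Z_0$.

Fix a bounded $k_0$ with the following properties, for both frames. Each vertex
visits within $k_0$ steps all the rooms of its itinerary. If its first $k_0$
letters have a period $t\le C$, so has its itinerary.

Let $V_j$ be the set of points that reach, in at most $j$ steps, a vertex or a
periodic point of period at most $j$. Let $V_\infty$ be the union of the $V_j$
for bounded $j$. For $x\notin V_\infty$, let $D_j(x)$ be the closure of the
component of $G\setminus V_j$ containing $x$. The \emph{slot} of $x$ is the
intersection of these components for bounded $j$. We have
$f(D_j(x))\subset D_{j-1}(f(x))$. An \emph{end} of the slot is a point outside
it that lies in all the $D_j(x)$; a slot need not have ends. A vertex $v$ is
\emph{loose} if $f(v)\notin V_\infty$.

Group together the loose vertices whose orbits visit a common slot. For each
group we choose \emph{reference slots}, a direction called \emph{up} on them,
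and a bounded multiple $b$ of $L$.

\step{Wandering groups.}
Here the successive slots are distinct. Choose as reference the slot of a point
$x$ far along the orbit, reached by each vertex of the group after more than
$k_0$ steps. We ask that neither this slot nor any later one has a vertex as an
end. By the pigeonhole principle we can also choose $x$ and $b$ with two more
properties. First, $x$ and $f^b(x)$ are in the same component of
$G\setminus(V\cup Z)$. Second, for each vertex of the group and both frames,
the words leading to the slots of $x$ and of $f^b(x)$ act in the same way on
the roots. Up is the direction from $x$ to $f^b(x)$.

\step{Periodic groups.}
Here the slots end in a cycle $E_0,\dots,E_{t-1}$, and all the $E_s$ are
reference slots. Up is the direction in which $f^t$ moves the points of $E_s$.
We take $b$ a multiple of $tL$ such that the action of the itinerary on the
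roots is eventually $b$-periodic.
\smallskip

For a loose vertex $v$, let $i_v\ge1$ be the time of its first visit to a
reference slot. Choose bounded integers $k\ll j\ll j^*$, each very large with
respect to all previous choices. The \emph{gate} of $v$ is the interval
$I=D_j(f^{i_v}(v))$. For $y$ with $f^s(y)\in I$, consider the paths from $y$ to
$f^{-s}(\partial I)$ inside $f^{-s}(I)$. Let $\rho_s(y)$ be the lowest possible
value of the maximum of $f^s$ on such a path. Then $\rho_0(y)=y$,
$\rho_{s-1}(f(y))\le\rho_s(y)$, and $\rho_s$ does not increase along an optimal
arc.

Let $Y_v=[f(v),y_v]$ be the half of $D_{j^*}(f(v))$ along which an optimal arc
for $\rho_{i_v-1}(f(v))$ starts. The point $y_v$ will be the new image of $v$.
A \emph{pseudo-orbit} is a sequence with $x_{i+1}\in Y_v$ if $x_i$ is a loose
vertex $v$, and $x_{i+1}=f(x_i)$ otherwise.

Let $x_0=v$ be loose. By induction, $x_m\in D_{j^*-m}(f^m(v))$ for
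$1\le m\le2k$. Indeed, a loose vertex $v'=x_m$ must be an end of the slot of
$f^m(v)$, and then $f(v')$ is in the slot of $f^{m+1}(v)$. If moreover $m<i_v$,
then $v'$ has the same gate and $i_{v'}=i_v-m$. So $\rho_{i_v-m}(x_m)$ does not
increase with $m$, and
\begin{equation}\label{height}
x_{i_v}\le\rho_{i_v-1}(f(v)).
\end{equation}

Consider a periodic group. On $D_{j-2k}(E_s)$ the map $f^t$ moves every point
up, except for a periodic end. The only loose vertices met there are ends of
the slots, and they are mapped into the slots. Hence they are lower ends, and
an orbit that is not below a slot meets none of them.

A \emph{stay} of a pseudo-orbit coming from $v$ begins at time $i_v$. It lasts
as long as the pseudo-orbit is in the corresponding set $D_j(E_s)$ at least
once in every $t$ steps. If the stay ends, the next $k$ points are above these
sets, follow the same periodic word, and are not loose vertices. If a closed
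pseudo-orbit stays forever, it runs through the lower ends
$a_0,\dots,a_{t-1}$ of the slots, using only the jumps $v\mapsto y_v$. We call
it \emph{virtual}.

\begin{lemma}\label{simul}
Let $(x_i)$ be a closed non-virtual pseudo-orbit of length $n$ through a loose
vertex. Let $w$ be its word for $Z_0$ or $Z$, and let $q$ be a root fixed by
$h_w$. Then $n\ge k$, and $f$ has a cycle with root $q$ whose word $w^-$ is
obtained from $w$ by deleting blocks of lengths in $L\N$. The word $w^-$ visits
the same rooms as $w$, and it is special only if $w$ is. If nothing is deleted,
one of the tips is a vertex, and the tips are the points $x_i$, except within
$k$ steps after such a tip.
\end{lemma}

\begin{proof}
By the above, some time is preceded by $k$ steps without loose vertices, after
a wandering reference slot or the end of a stay. Start there, with an arm whose
tip is the point of the pseudo-orbit and whose root is the image of $q$. Follow
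the tightened images until the tip is a loose vertex $v=x_0$. Then follow the
true orbit of $v$ for $i_v$ steps.

Suppose that the arm now arrives from below. The arm ending at $f(v)$ contains
one of the paths that define $\rho_{i_v-1}(f(v))$. By \eqref{height} it covers
the arm ending at $x_{i_v}$, and we continue from there.

Suppose that the arm arrives from above. Then it contains a later point
$x_{i_v+m}$, with $m\in b\N$. Take $m=b$ for a wandering group. For a periodic
group, take the first such time after the stay. Shorten the arm to this point,
and delete the $m$ letters in between. By the choice of $b$, this does not
change the action of the word on the roots.

We come back to the starting time with the same root and the same tip. After
$a$ true steps an arm depends only on its former root and tip, so the chain can
be closed.

Each deleted block is preceded by the first $k_0$ letters of the itinerary of
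$v$; for a periodic group, first slide the block along the periodic stretch. So
no room is lost. If $w^-$ has a period $t'\le C$, then so has the itinerary of
$v$, and therefore so has $w$.
\end{proof}

\begin{lemma}\label{harm}
In Lemma~\ref{simul}, with the frame $Z$, assume that $n\notin\Per^*(f)$. Then
$w$ is a power of a tame word $u$ of huge length, and no block is deleted.
\end{lemma}

\begin{proof}
The $Z_0$-word is not a power of a bounded word $u$ such that $u^\infty$ is the
itinerary of a loose vertex of the pseudo-orbit. Indeed, in case (b) of
Lemma~\ref{three} we would have $n\in\Per^*(f)$. In case (c), Lemma~\ref{simul}
for a repetition of the pseudo-orbit would give a cycle with root $\omega$.

By the choice of $k_0$, it follows that $w$ is generic. It also visits an
interval room. Indeed, otherwise each $Z_0$-letter would determine the next
one, and the $Z_0$-word would be special. By Lemma~\ref{pump}, $w$ is folding
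and nothing is deleted. Its primitive root $u$ is tame. One tip is a loose
vertex, whose itinerary is $u^\infty$ by Lemma~\ref{tame}. So $|u|$ is huge.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Consider the map that equals $f$ except for $v\mapsto y_v$ at the loose
vertices. Let $Z'$ be the smallest set that is invariant under it and contains
$Z$, $V$ and the endpoints of all $D_{j'}(E_s)$, $j'\le j$. This set is
bounded.

Let $P$ be a finite (possibly huge) union of periodic orbits of $f$ not
contained in $Z'$. We require that an orbit of $P$ whose word is a power of a
tame generic word consists of the lower ends of its cells. We also require that
$P$ contains the orbit of lower ends whenever such a cycle of cells contains a
vertex. The periods excluded by the first requirement lie in Sharkovsky tails
carried by these orbits.

For small $\eps>0$ we define a continuous map $f_\eps$ as follows.
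\begin{itemize}
\item Each orbit of $P$ through a loose vertex is pushed by $\eps$ along one
germ at each of its points. For an orbit of lower ends we use the lower germs,
and on them we conjugate $f$ by the push. Otherwise we use the upper germs at
the points of virtual pseudo-orbits, and any germs elsewhere.
\item At a loose vertex, $f_\eps(v)=y_v$. On each germ at $v$, before the
pushed point, $f_\eps$ runs back along $Y_v$.
\item On each virtual pseudo-orbit we take a loose vertex $a_0$. We make
$f_\eps$ constant on a tiny segment of each germ at $a_0$ but the upper one,
and add the far ends of these segments to $Z'$.
\item Elsewhere $f_\eps$ tends to $f$. It equals $f$ at the other points of
$Z'$, and outside shrinking neighbourhoods of the loose vertices and of the
pushed orbits.
\end{itemize}
Let $Q$ consist of $Z'$ and the pushed set $P$. Let $g$ be the Markov map
homotopic to $f_\eps$ relative to $Q$. Up to conjugacy it does not depend on
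$\eps$. It is a model with invariant set $Z'$, whose virtual orbits are the
virtual pseudo-orbits with the edges above them.

\step{Claim: $\Per^*(g)\subset\Per^*(f)$.}
For the orbits in $Q$ this is clear or follows from Lemma~\ref{harm}. Let
$(J_i)$ be a primitive loop of length $n\notin\Per^*(f)$ that is not a germ
loop. By Lemma~\ref{dots}, $f_\eps$ has a point of period $n$ in an interval
$J'\subset J_0$. Its orbit meets the set where $f_\eps\ne f$. So, as
$\eps\to0$, a subsequence converges to a closed pseudo-orbit $(x_i)$ through a
loose vertex. It is not virtual: near a virtual orbit all points are sent to
its upper side, and the loop would be the germ loop there.

By Lemmas~\ref{harm} and \ref{tame}, the word is a power of a tame word $u$ of
huge length. Apart from boundedly many $i$ modulo $|u|$, the points $x_i$ lie
in the cells $K_i$ of a cycle of period $|u|$ that contains a vertex. Each
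$K_i$ contains a point of $P$, so in the limit $J_i$ has an end in $K_i$. The
$K_i$ are disjoint. Hence we can choose the origin of time so that, for
$|i|\le2k$, no end of $J_i$ tends to $Z'$ and no vertex has the itinerary of
$x_i$.

Let $x\in P$ be the end of $J_0$ towards which the arm of the cycle points. Let
$y_\eps$ be the end of $J'$ that $f_\eps^n$ sends to it. In the limit we get a
pseudo-orbit with the same word, from a point $y\in\overline{J_0}$ to $x$.
Close it by a jump from $x$ to $y$, and apply the proof of Lemma~\ref{simul}.
The jump takes place inside a gap, so it does not interrupt a stay. Thus it
either falls inside a deleted block or is realized by shortening the arm. By
Lemma~\ref{pump} no block is deleted. So the arms ending at $y$ and at $x$
cover each other, and $[y,x]$ lies in a cell by Lemma~\ref{tame}.

Since $x\in P$, it is the lower end of this cell, and $y=x$. Near $x$, the map
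$f_\eps^n$ sends no other point of the lower germ to $x$. So $y_\eps$ is fixed
for small $\eps$, and the loop is a germ loop by Lemma~\ref{dots}. This
contradiction proves the claim.
\smallskip

In the same way, a transit time $m$ of $g$ gives a pseudo-orbit of length $m$
that starts at a point $x$ of the gate above $a_0$, ends its stay, and reaches
$a_0'$. The points reachable from $a_0$ in $it$ steps form an interval with
lower end $a_0$, which contains $x$ for all large $i$. So, for each latent
period $m$, all large numbers in $m+L\N$ are lengths of closed non-virtual
pseudo-orbits. By Lemmas~\ref{harm} and \ref{pump}, all large numbers of this
class are in $\Per^*(f)\subset S$.

Finally, let $P$ increase so as to account for all elements of $S$. Let $S_P$
be the largest extension of the corresponding model that is contained in $S$,
and write it as in \eqref{form}. Along a subsequence, each $m_r$ and each $|O|$
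is constant or tends to infinity. Every element of $S$ is then in one of the
constant terms. So $S_P=S$ for some $P$, and this extension is admissible.
\qed

\section{The sets of periods of models}\label{sec:models}

There are countably many linear families. So, to prove Theorem~\ref{C}, it is
enough to take a sequence $g$ of models of bounded size with admissible
extensions $S$, and to find one family as in the statement that contains $S$
along the ultrafilter.

\subsection{Reduced maps}
Call a class modulo $L$ \emph{full} if all its large bounded members are in
$S$. By \eqref{form}, such a class is contained in $S$ from some bounded number
on.

\begin{lemma}\label{swap}
After adding boundedly many bounded orbits to $Z$, the length of every swapping
word is in a full class. If this length is at most $C$, so are its multiples.
\end{lemma}

\begin{proof}
The pieces whose letters are onto form a directed graph on the set of edges.
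Call a primitive crossing word \emph{isolated} if it is a whole strongly
connected component of this graph. If a bounded crossing word $u$ is not a
power of an isolated one, it does not commute with some bounded crossing word
$u'$. The words $u^iu'^{|u|}$ then show that all large bounded multiples of
$|u|$ are periods.

Add to $Z$ one orbit with word $y$ for each isolated swapping word $y$. Let $u$
be a bounded swapping word for the new frame, and let $y^j$ be the
corresponding old word, with $y$ primitive. We claim that all large bounded
multiples of $|u|$ are periods. If $y$ is folding, it is wild by
Lemma~\ref{tame}, because there is a cycle with a tip in the new frame. If $y$
is crossing and not isolated, we are done. If $y$ is isolated, it must be
swapping. Then the two halves of its edge give a primitive crossing word of
length $2|y|$ that is not swapping. So $u$ is not a power of an isolated word,
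and the claim holds.

Any swapping word can be shortened, within its class, to a bounded one. Apply
the claim if this word is special, and Lemma~\ref{pump} if it is generic.
\end{proof}

Fix a bounded $B\ge2C$ with two properties. The members above $B$ of the full
classes are in $S$. If $k\le C$ and all multiples of $k$ up to $B$ are in $S$,
then all multiples of $k$ are in full classes. Let $\Sigma\subset S$ consist of
$S\cap[1,B]$ and of the members above $B$ of the full classes.

Let $P$ be the union of the witnesses. On each piece, make $g$ monotone between
consecutive points of $P\cup g^{-1}(Z)$. Between two consecutive points of
$P\cup Z$, the map now either stays in one edge, or goes to $Z$ and follows an
edge path, called a \emph{connector}. Make $g$ constant between repeated points
of a connector, so that connectors have bounded length. We call the resulting
Markov map $M_0$.

We shall consider maps $M$ of the same kind, with the same action on $Z$ and
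the same marks. In this section all tips belong to the Markov partition. A
cycle is \emph{trivial} if its tips run along an orbit in $P$, following its
word. Let $\lambda_r(M)$ be the least length in the class $r$ of a non-trivial
cycle with generic word. We call $M$ \emph{faithful} if the following hold.
\begin{enumerate}
\item[(i)] The orbits in $P$ have the periods of the witnesses. Their words
remain generic, or remain primitive of length at most $C$.
\item[(ii)] Every oriented crossing of an edge by the image of an edge occurs
for $M_0$. The periods at most $B$ of the orbits outside $Z$ are in $S$.
\item[(iii)] $\lambda_r(M)\ge\lambda_r(M_0)$ for all $r$.
\item[(iv)] If $M^n(I)$ contains $z\in Z$, for an edge $I$, then so does
$M_0^{n'}(I)$ for some $n'\equiv n\pmod L$.
\end{enumerate}
The map $M_0$ is faithful, and its cycles are cycles of $g$. Each cell of $g$
contains at most one point of $P$. So, by Lemma~\ref{tame}, the word of a
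non-trivial cycle is not a power of a tame word. By Lemma~\ref{pump}, every
faithful $M$ satisfies
\begin{equation}\label{lam}
\lambda_r(M)+L\N_0\subset S,\qquad \lambda_r(M)>m_r-2L .
\end{equation}

\subsection{Roads}
A witness of huge period has a folding word. Indeed, a crossing word could be
shortened within its class, keeping the $C$ pairs of letters that make it
generic. So each of its points has an \emph{own} root, the fixed one, and an
own arm.

A \emph{shortcut} from $y$ to $M^n(y)$ is a covering between their own arms via
a word of length less than $n$, possibly empty. A witness of a faithful map has
boundedly many disjoint segments with shortcuts. Indeed, among $2L$ shortcuts
avoiding the above pairs of letters, some have a total gain in $2L\N$, against
\eqref{lam}. So $P$ is a union of boundedly many orbit segments without
shortcuts, called \emph{strands}. A \emph{track} is the set of points of a
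strand with a given own root. Along a track the points move away from the root
as time increases.

\begin{definition}
A \emph{road} is a bounded set of disjoint orbit segments in $P$, indexed by
the same interval of times $\tau$. We require that its points fill boundedly
many \emph{lanes}. A lane is a set of consecutive points of $P$ on an edge,
with the same own root, on which $\tau$ does not decrease away from the root.
\end{definition}

Single points are regarded as roads.

\begin{proposition}\label{roads}
There is a faithful map for which $P$ is a disjoint union of boundedly many
roads.
\end{proposition}

\begin{proof}
Choose a faithful map $M$ with the least number of pairs of adjacent points
having opposite own roots.

A \emph{cut} of a strand, or of the set of points of $P$ on an edge, is a
partition into a lower and an upper part, both non-empty, such that the lower
part has no maximum. The parts are not required to be sequences of sets. The
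\emph{windows} of a cut are the ordinary intervals that meet both parts. If
boundedly many points are given, a small window avoids them. At a cut of a
strand some tracks accumulate, and each of them determines a cut of an edge.
Call two cuts of strands \emph{related} if they have tracks with the same root
that determine the same cut. The generated equivalence classes are called
\emph{bundles}.

\step{Step 1: a common time.}
Take boundedly many cuts of strands, with small disjoint windows. A \emph{link}
is a pair $(x,y)$ of points of these windows, on tracks as above, with $y$ on
the own arm of $x$. Its \emph{cost} is the index of $x$ minus the index of $y$.
Consider a closed sequence of links through $s$ distinct windows, with negative
total cost. Its \emph{support} consists of the $s$ segments of strands between
consecutive links, and of the $s$ intervals of edges spanned by the links.

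There cannot be $s$ such sequences with the same tracks and disjoint supports.
Indeed, they would occur in the same order on all the tracks. Take the $h$-th
link of the first sequence, the $(h+1)$-th of the second, and so on cyclically.
These links can be joined by moving forward along the strands. The sum over $h$
of the costs is negative, so one of these paths is a shortcut.

A finite family of unions of $d$ intervals with no $\nu+1$ disjoint members is
pierced by $2d^2\nu$ points \cite{Alon}. Hence boundedly many points meet all
supports, and small windows contain no negative sequence. We can then shift the
indices on the windows to get a time $\tau$ with $\tau(x)\ge\tau(y)$ for every
link $(x,y)$. Related cuts correspond to the same cut of the time axis.

\step{Step 2: a bundle has at most one cut on each strand.}
Otherwise join two cuts of a strand by $s$ relations, and apply Step~1. The
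shifts at these two cuts differ by a huge number $c$. Take a window of the time
axis of length less than $c/(s+2)$. Inside it, $s$ links taken in increasing
order of time lead from the earlier cut to the later one. This is a shortcut.

\step{Step 3: tracks with opposite roots determine different cuts.}
Suppose that tracks of two strands $\alpha,\beta$, with opposite roots,
determine the cut $\zeta$. We work in small windows. An own arm of either track
beyond $\zeta$ contains all points of the other track that come after the cut.

Assume first that both strands use, in every window, letters that identify the
two roots. After such a letter, any arm following the strand has become its own
arm. After the cuts, take a shortest segment of one of the strands, say
$\alpha$, that starts and ends on its track and contains such a letter. An own
arm of $\beta$ can follow this segment instead of two consecutive segments of
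the same kind of $\beta$, and then follow a third one. This is a shortcut.

So we may assume that all letters of $\alpha$ are onto. Consecutive points of a
track of $\alpha$ lie in the same piece, since otherwise the later one would
cover a whole edge in one step. Hence $\alpha$ follows a periodic crossing word
$u$, of bounded length $t$, from its track back to it. If $y$ is a point of
$\beta$ close to $\zeta$, then $h_u(y)$ is close to $\zeta$; otherwise we get a
shortcut for $\alpha$ or for $\beta$, according to the side. So $\beta$ also
follows $u$. At each intermediate step the two strands determine the same cut,
again because of shortcuts. The resulting $t$ cuts are distinct, since two
opposite tracks of $\alpha$ cross at a definite time and not at a cut. The same
holds for all strands of the two bundles. By Lemma~\ref{turb}, applied near
$\zeta$, all multiples of $t$ are periods of $M$.

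Let $N$ be the union of small windows of these $t$ cuts. For each of the two
bundles choose a much smaller window of times. Remove the corresponding points
and reinsert them at the cuts: first those with root on the left, then those
with root on the right, each group in its former order. This decreases the
number of opposite adjacent pairs. It remains to check that the new map is
faithful. Conditions (i) and (ii) hold, since a new bounded period is a
multiple of $t$.

Consider a maximal part of a chain of the new map that uses points of $N$. Its
roots are those of one bundle, with window $[T,T']$. It can pass from below the
inserted points to above them only along this window. For $\theta=T-1,T'$, let
$\phi^\theta$ denote, near each cut, the arm ending at the last point of the
bundle with $\tau\le\theta$. These arms form a cycle of $M$. Once the chain has
entered the window, replace each arm ending below the window by $\phi^{T-1}$.
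Once it has been above the inserted points, replace instead by $\phi^{T'}$ each
arm that ends at an inserted point or is, for $M$, shorter than $\phi^{T'}$.

We get a chain of $M$ with the same word and the same ends. If anything has
been replaced, its tips do not follow an orbit. This gives (iii) and (iv), and
contradicts the choice of $M$.

\step{Step 4: conclusion.}
By Steps 1--3, a small window of times of a bundle is a road. A linearly
ordered set completed by its cuts is compact. So boundedly many such roads and
single points cover $P$. Each of them is separated from the rest of $P$ by
boundedly many pairs of points that are adjacent on an edge or consecutive on
an orbit. Break all these pairs. Each remaining connected part lies in a road.
Cut it at the times where one of its segments begins or ends.
\end{proof}

A \emph{run} is a chain of own arms along a segment of a road.

\begin{lemma}\label{runs}
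Let $P$ be a union of roads. Every chain can be replaced by one with the same
ends, not longer and of the same length modulo $L$, that consists of at most
$K$ runs and single steps. Here $K$ depends only on $L$ and on the numbers of
edges, segments and lanes.
\end{lemma}

\begin{proof}
Take a shortest such chain. Shorten each intermediate arm to the point that it
uses, which is in $P$ or is the far end of a piece mapped onto an edge. Suppose
that the times $i<j$ are congruent modulo $L$ and have the same root. Then the
$j$-th tip lies beyond everything covered at time $i$. So steps covering a
whole edge, steps leaving a segment and descents to another lane occur
boundedly often.

Between them the chain stays in one road, and an own root remains own. While
the root is not own, $\tau$ increases, so the arms in each lane get shorter.
This part therefore has bounded length. In the rest, $\tau$ increases by at
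most $1$ at each step. Classify the times $i$ by segment, lane, and $i$ and
$\tau$ modulo $L$. From each position, use a run to reach the last position of
the same class.
\end{proof}

We apply the lemma to a non-trivial generic cycle by keeping one non-trivial
step and the $C$ stretches that make it generic. So $\lambda_r$ is attained by
a cycle made of boundedly many runs and single steps.

\subsection{Making the roads periodic}
Cut the roads at the boundedly many points, and their neighbours, that ensure
condition (i). The \emph{code} of a road is a sequence of symbols from a
bounded alphabet. The symbol at time $\tau$ records $\tau$ modulo $L$. For each
segment, it also records the lane of the point, its rank among the points of
this lane with the same time, the images of the two ends of its piece, and the
connector preceding it.

\begin{proposition}\label{periodic}
In Proposition~\ref{roads} we may assume that each code has the form
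$\mathsf a_0\mathsf b_1^{n_1}\mathsf a_1\cdots\mathsf b_d^{n_d}\mathsf a_d$,
where $d$ and the blocks $\mathsf a_i,\mathsf b_i$ are bounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{runs}, the chains needed in (iii) and (iv) are determined by at
most $K$ points, for a bounded $K$ that does not depend on the codes. So is a
loop of length at most $B$.

Let $X$ be a minimal subshift on our alphabet. Choose $R_0$ so that every block
of $X$ of length $R_0$ contains all symbols of $X$. Choose $R_{i+1}$ so that
every block of $X$ of length $R_{i+1}/2$ contains all those of length
$(K+4)R_i$. Take a block $\mathsf v$ of $X$ of length $2(K+2)R_{K+2}$, and a
block $\mathsf{vsv}$ of $X$.

Suppose that a stretch of a code begins and ends with $\mathsf{vsv}$, and has
the length of some $(\mathsf{vs})^n\mathsf v$. Replace it by
$(\mathsf{vs})^n\mathsf v$. In the lanes occurring in $X$, adjacent points are
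at most $R_0$ steps apart, so the new code defines a map there. In the other
lanes we delete the points of the stretch and keep their connectors, which we
shorten at the very end. We claim that the new map is faithful.

Take a chain or a loop as above for the new map. Mark the times of its points
in the stretch, and the two ends of the stretch. For some $i\le K+1$, no
difference of consecutive marks lies in $(R_i,R_{i+1}]$. So the marks form
clusters separated by more than $R_{i+1}$. Each cluster, with margins of length
$R_0$, is a block of $X$.

Choose a separation that is traversed by the least number of runs. Copy the
clusters before it, in order, into the initial block $\mathsf v$ of the old
stretch. Copy those after it into the final block $\mathsf v$. The two extreme
clusters stay in place, and the other separations can be made at most
$R_{i+1}$. This preserves the segments, the times modulo $L$, the order on the
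edges and the coverings inside the clusters. So a loop becomes a loop of
coverings of disjoint intervals for the old map. A chain becomes a chain of the
old map, of the same length modulo $L$, and not longer by the choice of the
separation. Non-trivial generic cycles remain so. This proves the claim.

Every infinite sequence of symbols contains all blocks of some minimal
subshift. By compactness, finitely many blocks $\mathsf{vsv}$ are such that
every code of some bounded length contains one of them. Take the first
occurrence of one of them, and its last occurrence at a position congruent
modulo $|\mathsf{vs}|$. Perform the replacement, and continue after the
stretch. A given block with a given class of positions is used only once, so
the process stops after boundedly many steps.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Regard the exponents in Proposition~\ref{periodic} as free positive parameters
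$\n$. We get an ordinary family of models $M(\n)$ on $G$, with the same holes
and virtual orbits. Our faithful map is $M(\n^*)$.

The points of $M(\n)$, their order and their images are definable in Presburger
arithmetic, with $\n$ as a parameter. So are the periods $|O|(\n)$ of the
orbits in \eqref{form}, and the periods up to $B$. By Lemma~\ref{runs}, so are
the numbers $\lambda_r(\n)$ and the classes modulo $L$ of the latent periods.

Let $O$ be an orbit of bounded period in \eqref{form}. If $s_O=2^jo$ with $j$
bounded and $o\ge3$ odd, set $s'_O=2^jo$ and add $o$ to the parameters.
Otherwise let $s'_O$ be the Sharkovsky minimum of $s_O$ and a large bounded
power of $2$. Define
\[
U(\n)=A\cup\bigcup_{m_r\text{ bounded}}(m_r+L\N)
\cup\bigcup_r(\lambda_r(\n)+L\N_0)\cup\bigcup_{|O|\text{ bounded}}|O|\Sh(s'_O).
\]
Let $\mathcal N$ be the set of parameters satisfying three conditions:
$\Sigma\subset U(\n)$; the periods at most $B$ of the orbits outside $Z$ are in
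$\Sigma$; and $U(\n)$ contains all large latent periods. This set is Presburger
definable.

We have $\n^*\in\mathcal N$. Indeed, the terms of \eqref{form} with $m_r$ or
$|O|$ huge contain no bounded number. The rest of the tails $|O|\Sh(s_O)$ meets
the bounded numbers only in powers of $2$ times $|O|$, so it does not help to
make a class full. This gives the first condition. The second one is (ii). For
the third, use (iv) and the admissibility of $S$. Each class $m_r+L\N$ is
eventually contained in $U(\n^*)$, by the cycles built in Lemma~\ref{pump}, and
the remaining part of $S$ has density below every positive constant.

Fix $\n\in\mathcal N$. We claim that every real period of $M(\n)$ is in $U(\n)$
or is one of the numbers $|O|(\n)$. It is enough to consider an orbit outside
the Markov partition, of period greater than $B$. Let $w$ be its word.
\begin{itemize}
\item If $w$ is swapping, or is a power of a swapping word of length at most
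$C$, then $|w|\in\Sigma$ by (ii) and Lemma~\ref{swap}.
\item If $w$ is generic and fixes a root, the far ends of the gaps containing
the orbit are the tips of a cycle. It is not trivial, because the loop is not a
germ loop. So $|w|\in\lambda_r(\n)+L\N_0$ for some $r$.
\item Otherwise $w=u^j$, with $u$ primitive and not swapping, $|u|\le C$ and
$j\ge3$. A cell with itinerary $u^\infty$ contains at most one point of $P$.
Hence it contains at most two gaps, each mapped onto a single gap, and $h_u$
has no period greater than $2$ in it. So some point in the hull of the orbit
reaches a fixed root. By Lemma~\ref{turb} all multiples of $|u|$ are periods.
By the choice of $B$, $|w|\in\Sigma$.
\end{itemize}

Conversely, $U(\n)$ together with the numbers $|O|(\n)$ is an extension of
$M(\n)$. By Lemma~\ref{pump}, only the numbers $\lambda_r(\n)$ given by folding
words $y^j$, with $y$ primitive, need to be considered. In such a cycle,
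consider the arms at the times that are multiples of $|y|$, and start from the
shortest one. The first round that is not trivial gives a non-trivial cycle
with word $y$. Hence $|y|\N\subset U(\n)$. As $h_y$ is constant near the fixed
root, it has an interior fixed point. So we may add the tail
$|y|\Sh(3)=|y|\N$, which contains $\lambda_r(\n)$.

Therefore all the sets
\[
U(\n)\cup\bigcup_O|O|(\n)\Sh(s_O),\qquad
\n\in\mathcal N,\quad s_O\in\N\cup\{2^\infty\},
\]
are admissible extensions of models on $G$ with the given holes. The set $S$ is
one of them. Indeed, $U(\n^*)\subset S$ by \eqref{lam}, and each $m_r+L\N$
consists of real periods of $M(\n^*)$ by (i) and Lemma~\ref{pump}.

By \cite{GS}, a Presburger definable set is a finite union of affine images of
sets $\N_0^d$. Apply this to the set of values of
$(\lambda_r(\n),|O|(\n),o)$ for $\n\in\mathcal N$, separately for each choice
of the classes in which $\lambda_r(\n)$ exists. The set $\Sh(2^jo)$ is the
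union of $\{1,2,\dots,2^j\}$, $2^{j+1}\N$ and $2^jo+2^{j+1}\N_0$. After passing
to a common modulus, the above sets form finitely many linear families, and one
of them contains $S$. This proves Theorem~\ref{C}, and hence Theorem~\ref{A}.
\qed

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Piercing $d$-intervals, \emph{Discrete Comput. Geom.}
19 (1998), 333--334.
\bibitem{AJM} Ll. Alsed\`a, D. Juher and P. Mumbr\'u, Periodic behavior on
trees, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 1373--1400.
\bibitem{ALM} Ll. Alsed\`a, J. Llibre and M. Misiurewicz, \emph{Combinatorial
dynamics and entropy in dimension one}, 2nd ed., World Scientific, 2000.
\bibitem{AR08} Ll. Alsed\`a and S. Ruette, Rotation sets for graph maps of
degree 1, \emph{Ann. Inst. Fourier} 58 (2008), 1233--1294.
\bibitem{AR} Ll. Alsed\`a and S. Ruette, On the set of periods of sigma maps of
degree 1, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 4683--4734.
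\bibitem{Bald} S. Baldwin, An extension of \v Sarkovski\u\i's theorem to the
$n$-od, \emph{Ergodic Theory Dynam. Systems} 11 (1991), 249--271.
\bibitem{BL} S. Baldwin and J. Llibre, Periods of maps on trees with all
branching points fixed, \emph{Ergodic Theory Dynam. Systems} 15 (1995),
239--246.
\bibitem{BGMY} L. Block, J. Guckenheimer, M. Misiurewicz and L. S. Young,
Periodic points and topological entropy of one-dimensional maps, Lecture Notes
in Math. 819, Springer, 1980, 18--34.
\bibitem{Blokh} A. M. Blokh, The spectral decomposition, periods of cycles and
Misiurewicz conjecture for graph maps, Lecture Notes in Math. 1514, Springer,
1992, 24--31.
\bibitem{Cop} W. A. Coppel, The solution of equations by iteration,
\emph{Proc. Cambridge Philos. Soc.} 51 (1955), 41--43.
\bibitem{GS} S. Ginsburg and E. H. Spanier, Semigroups, Presburger formulas,
and languages, \emph{Pacific J. Math.} 16 (1966), 285--296.
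\bibitem{Jiang} B. Jiang, \emph{Lectures on Nielsen fixed point theory},
Contemp. Math. 14, Amer. Math. Soc., 1983.
\bibitem{LL} M. C. Leseduarte and J. Llibre, On the set of periods for $\sigma$
maps, \emph{Trans. Amer. Math. Soc.} 347 (1995), 4899--4942.
\bibitem{LMPY} T.-Y. Li, M. Misiurewicz, G. Pianigiani and J. A. Yorke, Odd
chaos, \emph{Phys. Lett. A} 87 (1982), 271--273.
\bibitem{LPR} J. Llibre, J. Para\~nos and J. A. Rodr\'\i guez, Periods for
continuous self-maps of the figure-eight space, \emph{Internat. J. Bifur.
Chaos} 13 (2003), 1743--1754.
\bibitem{Lot} M. Lothaire, \emph{Combinatorics on words}, Addison-Wesley, 1983.
\bibitem{Mis} M. Misiurewicz, Periodic points of maps of degree one of a
circle, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 221--227.
\bibitem{Mut} J. P. Mutanguha, The dynamics and geometry of free group
endomorphisms, \emph{Adv. Math.} 384 (2021), 107714; arXiv:2005.11896.
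\end{thebibliography}
\end{document}
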